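\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\title{A Short Analysis of List Update with Delays or Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textbf{List Update with Time Windows} and \textbf{List Update with Delays}, requests for the elements of a list may wait, and one access to a prefix of the list serves all the requests waiting there. Azar, Lewkowicz and Vainstein gave deterministic non-clairvoyant algorithms for these problems and proved that they are $24$-competitive and $336$-competitive, respectively. Their two proofs rest on different potential functions, with three and five terms.

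We derive both theorems, for the same algorithms, from a single inequality. Its proof counts ordinary inversions once and then bounds the overlap of some intervals. The argument gives the ratio $24$ for time windows and lowers the ratio for delays from $336$ to $96$.
\end{abstract}

\section{Introduction}

In the \textbf{List Update} problem, an online algorithm keeps $n$ elements in a list and serves requests for them. Reaching an element costs its position, and exchanging two neighbors costs $1$. Each request is paid for separately. Thus one request for every element costs $\Omega(n^2)$ in total, although a single scan of length $n$ would see all the elements.

Azar, Lewkowicz and Vainstein~\cite{ALV} introduced two models in which requests may wait and share a scan. In \textbf{List Update with Time Windows}, each request has a deadline. In \textbf{List Update with Delays}, each request accumulates a penalty while it waits. They proved that both problems have constant competitive algorithms. The analysis is difficult for two reasons. The online and offline solutions serve a request at different times, from lists that keep changing. In addition, one offline access may serve requests that later cause many online accesses. We show that these two difficulties can be treated separately, and in the same way for both problems.

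\subsection{Our Results}

We prove the following bounds for the two algorithms of~\cite{ALV}, with no additive constant.
\begin{itemize}
\item The algorithm for time windows is $24$-competitive (Theorem~\ref{thm:tw}).
\item The algorithm for delays is $96$-competitive, and in particular $336$-competitive (Theorem~\ref{thm:delay}).
\end{itemize}
Both follow from Proposition~\ref{prop:main}. The proofs are self-contained. Remark~\ref{rem:67} shows that one more line of calculus lowers $96$ to $67$.

\subsection{Previous Work}

Sleator and Tarjan~\cite{ST} analyzed Move-to-Front for the classical problem by counting inversions between the online and offline lists, and we use the same count. Deadlines and delays have since been added to many online problems, including service in a metric space~\cite{AGGP}, multi-level aggregation~\cite{B} and caching~\cite{GKP}.

The closest work is~\cite{ALV}. The models and the algorithms come from that paper. So do the elementary facts about the algorithms that we reprove here: a waiting element does not move, the cost is at most a constant times the sum of the trigger positions or of the delays, and each dyadic range of positions holds little waiting work. That paper also charges offline swaps to the element they push back, as we do. What we replace is the comparison with the optimum. In~\cite{ALV} it consists of a three-term potential checked on three kinds of events, and a five-term potential checked on seven.

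Two recent papers study models without shared scans. Ai, Li and Stein~\cite{ALS} require a separate access for each request, and obtain the ratios $3$ for time windows and $5$ for delays. Lu, Ren and Liu~\cite{LRL} let an access serve the requests for one element at the price of their maximum delay, and obtain the ratio $5$. Both papers supplement the inversion count with credit for requests that the offline solution serves first. Our Lemma~\ref{lem:inv} is a weighted relative of their bounds, especially of the marked-rank inequality of~\cite{LRL}. Their results do not cover the models considered here.

\subsection{Our Techniques}

We give every request a weight so that the online cost is at most a constant times the total weight $W$. The weights are then bounded in two steps.

\textbf{Different service times.} We treat the period between two moves of an element to the front as a single phase, and compare with the best position the element has in the offline list during that phase. The weight of a completed phase is exactly the position from which the element is moved. Hence plain inversions suffice, and we never track a partly filled counter. The outcome is that a request at online position $x$, served earlier by an offline access of depth $z$, is charged $2\min\{1,z/x\}$ per unit of weight.

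\textbf{Shared accesses.} These charges cannot be summed directly, since one offline access may be charged at each of about $\log n$ scales of $x$. We therefore double the inequality and subtract $W$. The charge becomes $(4\min\{x,z\}-x)/x$, whose numerator is at most the length of $[x,4x)\cap(0,4z]$. Each point lies in such intervals for only two dyadic ranges of $x$, so the sum is $O(z)$. A similar function, $\max\{0,8\min\{x,z\}-x\}$, appears in the potential of~\cite{ALV} for time windows, where its sum is bounded by solving an optimization problem. Reading it as a length removes that step and also handles delays.

\section{The Model for Time Windows and Delays}

The input $\sigma$ is a finite sequence of requests, each for one element of the list. A request is \textbf{active} in a solution from its arrival until that solution serves it. There are two operations, and they take no time.
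\begin{itemize}
\item An \textbf{access of depth $z$} costs $z$ and serves all the active requests for the first $z$ elements. A depth above $n$ is treated as $n$.
\item A \textbf{swap} of two adjacent elements costs $1$.
\end{itemize}
With time windows, each request must be served no later than its deadline. With delays, each request has a non-decreasing delay function that starts at $0$. A solution pays the value of this function at the time of service, or its limit if the request is never served.

Let $\ALG$ be the online algorithm, and let $\OPT$ be any solution of finite cost that starts from the same list. We write
\[
\OPT(\sigma)=A+S+D,
\]
where $A$, $S$ and $D$ are its access, swap and delay costs. With time windows, $D=0$. We order all arrivals and operations by time. At equal times the arrivals come first, then the operations of $\OPT$, and then those of $\ALG$. The words ``before'', ``after'' and ``moment'' refer to this order.

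\begin{definition}
A request $r$ is \textbf{early} if $\OPT$ serves it while it is active in $\ALG$. In that case $z_r$ denotes the depth of the access by which $\OPT$ serves it. Otherwise $r$ is \textbf{late}, and $z_r=\infty$.
\end{definition}

From now on, ``active'' and ``position'' refer to $\ALG$ unless stated otherwise.

\section{The Algorithm for Time Windows}

When some active requests reach their deadline, the algorithm of~\cite{ALV} picks one of them whose element is farthest from the front. This request is called a \textbf{trigger}.

\algbox{\textbf{Algorithm 1 (time windows).}

\smallskip
\textbf{Upon} the deadline of an active request, with the trigger's element at position $\ell$:

\quad Perform an access of depth $2\ell-1$.

\quad Move the trigger's element to the front.}

The following theorem is proved in Appendix~\ref{app:tw}.

\begin{theorem}\label{thm:tw}
On every input $\sigma$, Algorithm 1 satisfies
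\[
\ALG(\sigma)\le 24A+18S\le 24\cdot \OPT(\sigma).
\]
\end{theorem}

\section{The Algorithm for Delays}

The algorithm of~\cite{ALV} keeps counters of two kinds, all starting at $0$. The \textbf{request counter} of $r$ grows with the delay of $r$ while $r$ is active, and then keeps its value until it is deleted. The \textbf{element counter} of $e$ grows with the delay of all the active requests for $e$.

\algbox{\textbf{Algorithm 2 (delays).}

\smallskip
\textbf{Upon} the request counters of the first $\ell$ elements summing to $\ell$ (a \textbf{prefix event} at $\ell$):

\quad Perform an access of depth $2\ell$, and delete these request counters.

\smallskip
\textbf{Upon} the element counter of $e$ reaching the position $\ell$ of $e$ (an \textbf{element event} at $\ell$):

\quad Perform an access of depth $2\ell$, and delete the request counters of $e$.

\quad Reset the element counter of $e$ to $0$, and move $e$ to the front.}

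Simultaneous events are handled one at a time in any order, and the conditions are checked again after each. There are finitely many events: a prefix event deletes a counter, and an element event requires a new request for its element.

Counters grow continuously. A jump of a delay function, as in the prize collecting problem, is treated like a deadline: a request served at the time of the jump does not pay it. The algorithm raises the counters through the jump gradually, with the clock stopped, and handles events as they occur.

The following theorem is proved in Appendix~\ref{app:delay}.

\begin{theorem}\label{thm:delay}
On every input $\sigma$, Algorithm 2 satisfies
\[
\ALG(\sigma)\le 96A+36S+18D\le 96\cdot \OPT(\sigma).
\]
\end{theorem}

\section{Weights for Time Windows and Delays}

Both algorithms change the list only by moving an element to the front, right after an access that reaches it. A request that is still active after this access is for an element further back, which the move does not affect. This gives the following.

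\begin{observation}
The element of a request $r$ stays at one position while $r$ is active. We denote this position by $x_r$.
\end{observation}

\begin{definition}
The moves of an element $e$ to the front, including moves from position $1$, cut the execution into the \textbf{phases} of $e$. A phase that ends with such a move is \textbf{closed}. The last phase of $e$ is \textbf{open}, and its end is the final state of the two lists. For a phase $P$ of $e$, let $x_P$ be the position of $e$ at the end of $P$, before the move if there is one. We write $r\in P$ if $r$ is a request for $e$ that arrives during $P$.
\end{definition}

Every request belongs to exactly one phase and is active only during that phase. The position of $e$ never decreases within a phase of $e$, so $x_r\le x_P$ for $r\in P$.

\begin{definition}
Give each request $r$ a weight $w_r\ge0$, and put $w_P=\sum_{r\in P}w_r$.
\begin{itemize}
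\item The weights are \textbf{balanced} if $w_P\le x_P$ for every phase $P$, with equality when $P$ is closed.
\item The weights are \textbf{$\beta$-sparse} if, at every moment and for every real $u>0$,
\[
\sum_{r\text{ active},\ u/2<x_r\le u}\frac{w_r}{x_r}\le\beta .
\]
\end{itemize}
Let $W$ be the total weight of all requests, and $L$ the total weight of the late requests.
\end{definition}

The next proposition, proved in Appendix~\ref{app:main}, contains the entire comparison between the two lists.

\begin{proposition}\label{prop:main}
If the weights are balanced and $\beta$-sparse, then
\[
W\le 8\beta A+6S+3L .
\]
\end{proposition}

\subsection{Time Windows}\label{sec:wtw}
We set $w_r=x_r$ if $r$ is a trigger, and $w_r=0$ otherwise. These weights will be balanced and $1$-sparse, with $\ALG(\sigma)\le 3W$ and $L=0$.

\subsection{Delays}\label{sec:wdelay}
We let $w_r$ be the final value of the request counter of $r$, or its limit if $r$ is never served. These weights will be balanced and $2$-sparse, with $\ALG(\sigma)\le 6W$ and $L\le D$.

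\section{Conclusion and Open Problems}

Both theorems of~\cite{ALV} follow from two properties of a weighting of the requests, balance and sparsity. The following questions remain.
\begin{itemize}
\item What are the exact competitive ratios of the two algorithms? We do not claim that our bounds are tight.
\item Can the lower bound of $2$, which both problems inherit from classical List Update, be raised? This is asked in~\cite{ALV}, and our argument does not address it.
\end{itemize}

\appendix

\section{The Analysis of the Weights}\label{app:main}

We prove Proposition~\ref{prop:main}. The first lemma deals with the different service times.

\begin{lemma}\label{lem:inv}
If the weights are balanced, then
\[
W\le 3S+2\sum_r w_r\min\{1,z_r/x_r\}.
\]
\end{lemma}

\begin{proof}
For a phase $P$ of an element $e$, define:
\begin{itemize}
\item $y_P$, the minimum of $x_P$ and all the positions of $e$ in $\OPT$'s list during $P$;
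\item $s_P$, the number of swaps by $\OPT$ during $P$ that move $e$ away from the front;
\item $I_P$, the number of elements that, at the end of $P$, precede $e$ in $\ALG$'s list and follow $e$ in $\OPT$'s list.
\end{itemize}
Each swap moves exactly one element away from the front, so $\sum_P s_P=S$.

At the end of $P$, exactly $x_P-1-I_P$ elements precede $e$ in both lists. Hence $x_P-I_P$ is at most the position of $e$ in either list. The position of $e$ in $\OPT$'s list at that moment exceeds its smallest value during $P$ by at most $s_P$. Therefore
\begin{equation}\label{eq:one}
x_P-I_P\le y_P+s_P .
\end{equation}

Now count inversions, that is, pairs of elements ordered differently in the two lists. There are none at the start, and there are $\sum_{P\text{ open}}I_P$ at the end. A swap by $\OPT$ creates at most one. The move that closes a phase $P$ destroys $I_P$ inversions and creates $x_P-1-I_P$. Thus
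\begin{equation}\label{eq:two}
\sum_P I_P\le S+\sum_{P\text{ closed}}(x_P-I_P).
\end{equation}
Applying \eqref{eq:one}, then \eqref{eq:two}, and then \eqref{eq:one} again gives
\[
\sum_P(x_P-y_P)\le S+\sum_P I_P\le 2S+\sum_{P\text{ closed}}(x_P-I_P)\le 3S+\sum_{P\text{ closed}}y_P .
\]
By balance, $w_P/x_P\le1$ for every phase, with equality for closed phases. Since $0\le y_P\le x_P$, it follows that
\[
\sum_P\frac{w_P}{x_P}(x_P-y_P)\le 3S+\sum_P\frac{w_P}{x_P}\,y_P,
\qquad\text{that is,}\qquad
W\le 3S+2\sum_P w_P\frac{y_P}{x_P}.
\]

It remains to check that $y_P/x_P\le\min\{1,z_r/x_r\}$ for every $r\in P$. We have $y_P\le x_P$ and $x_r\le x_P$. If $r$ is early, then $\OPT$ reaches $e$ during $P$ with an access of depth $z_r$, so $y_P\le z_r$. If $r$ is late, then $z_r=\infty$.
\end{proof}

The second lemma deals with the requests that share one access of $\OPT$.

\begin{lemma}\label{lem:batch}
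Suppose that the weights are $\beta$-sparse. Let $B$ be the set of early requests that $\OPT$ serves by one access of depth $z$. Then
\[
\sum_{r\in B}w_r\bigl(4\min\{1,z/x_r\}-1\bigr)\le 8\beta z .
\]
\end{lemma}

\begin{proof}
The term of $r$ equals $w_r/x_r$ times $\min\{4x_r,4z\}-x_r$. The latter number is at most the length of $[x_r,4x_r)\cap(0,4z]$. A point $u$ lies in $[x_r,4x_r)$ exactly when $u/4<x_r\le u$. Hence the sum is at most
\[
\int_0^{4z}\ \sum_{r\in B,\ u/4<x_r\le u}\frac{w_r}{x_r}\ du .
\]
All the requests of $B$ are active at the moment of the access. Sparsity at $u$ and at $u/2$ therefore bounds the integrand by $2\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Double the inequality of Lemma~\ref{lem:inv} and subtract $W=\sum_r w_r$ from both sides:
\[
W\le 6S+\sum_r w_r\bigl(4\min\{1,z_r/x_r\}-1\bigr).
\]
The late requests contribute $3L$ to the sum. Group the early requests by the access of $\OPT$ that serves them. By Lemma~\ref{lem:batch}, they contribute at most $8\beta A$.
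\end{proof}

\section{The Analysis of the Algorithm for Time Windows}\label{app:tw}

Here $\ALG$ is Algorithm 1, with the weights of Section~\ref{sec:wtw}.

\begin{lemma}\label{lem:tw}
The weights are balanced and $1$-sparse.
\end{lemma}

\begin{proof}
Each move to the front has one trigger, which belongs to the phase that the move closes. So a closed phase $P$ contains exactly one trigger, of weight $x_P$, and an open phase contains none. This proves balance.

Suppose that two triggers $r$ and $r'$ are active at the same moment, with $x_r,x_{r'}\in(u/2,u]$, and that $r$ triggers first. Since $x_{r'}\le u<2x_r$, the access of depth $2x_r-1$ serves $r'$ as well. Then $r'$ never becomes a trigger, a contradiction. Hence the sum in the definition of sparsity has at most one non-zero term, and that term is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
A trigger $r$ costs at most $(2x_r-1)+(x_r-1)\le 3w_r$, so $\ALG(\sigma)\le3W$. A trigger is served by $\ALG$ at its deadline. Since $\OPT$ meets that deadline and acts first at equal times, every trigger is early. Thus $L=0$. Lemma~\ref{lem:tw} and Proposition~\ref{prop:main} give
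\[
\ALG(\sigma)\le 3(8A+6S)=24A+18S. \qedhere
\]
\end{proof}

\section{The Analysis of the Algorithm for Delays}\label{app:delay}

Here $\ALG$ is Algorithm 2, with the weights of Section~\ref{sec:wdelay}.

\begin{observation}\label{obs:counters}
At every moment, each element counter is at most the position of its element, and for each $\ell$ the request counters of the first $\ell$ elements sum to at most $\ell$.
\end{observation}

\begin{proof}
Growth of the counters cannot break either bound, because an event occurs at equality. Consider a move of $e$ to the front. At that point the element counter of $e$ is $0$ and $e$ has no request counters. No other element gets closer to the front, so both bounds are preserved.
\end{proof}

\begin{lemma}\label{lem:delay}
The weights are balanced. Moreover, at every moment and for every $u>0$, the active requests with $u/2<x_r\le u$ have total weight at most $u$. In particular, the weights are $2$-sparse.
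\end{lemma}

\begin{proof}
During a phase $P$ of $e$, the element counter of $e$ grows from $0$ to $w_P$. So $w_P\le x_P$ by Observation~\ref{obs:counters}. If $P$ is closed, then it ends with an element event, and $w_P=x_P$. This proves balance.

Fix a moment and $u>0$, and let $R$ be the set of active requests with $u/2<x_r\le u$. Call an event at $\ell$, of either kind, \emph{large} if $\ell>u/2$. An event at $\ell$ moves elements and deletes counters only within the first $\ell$ positions. So until the next large event, the requests of $R$ keep their counters and their elements keep their positions. That event performs an access of depth $2\ell>u$, which serves every request of $R$ that is still active.

Hence just before that event, or in the limit if there is no such event, each $r\in R$ has a counter of value $w_r$ on one of the first $\lfloor u\rfloor$ elements. Observation~\ref{obs:counters} gives $\sum_{r\in R}w_r\le u$. As $x_r>u/2$ for all $r\in R$, we get $\sum_{r\in R}w_r/x_r\le2$.
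\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
The delay cost of $\ALG$ is at most $W$. A prefix event at $\ell$ costs at most $2\ell$ and deletes request counters of total value $\ell$, so the prefix events cost at most $2W$ together. An element event at $\ell$ costs at most $3\ell$ and closes a phase of weight $\ell$, so the element events cost at most $3W$ together. Thus $\ALG(\sigma)\le6W$.

If $r$ is late, then $\OPT$ serves it at a strictly later time than $\ALG$ does, or never. In both cases $\OPT$ pays all the delay recorded by the counter of $r$. Thus $L\le D$. Lemma~\ref{lem:delay} and Proposition~\ref{prop:main} give
\[
\ALG(\sigma)\le 6(16A+6S+3D)=96A+36S+18D. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:67}
Summing Lemma~\ref{lem:delay} over $u,u/2,u/4,\dots$ shows that the active requests with $x_r\le u$ have total weight at most $2u$. Since
\[
4\min\{1,z/x\}-1\le\int_z^{4z}\frac{4z}{u^2}\,\mathbf{1}[x\le u]\,du,
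\]
the sum in Lemma~\ref{lem:batch} is at most $\int_z^{4z}(8z/u)\,du=8z\ln4$ for these weights. Using this in place of $16z$ lowers the ratio in Theorem~\ref{thm:delay} to $48\ln 4<67$.
\end{remark}

\end{document}
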